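# Monodromy approach to subnormal Toeplitz operators on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Toeplitz operator on the Bergman space whose symbol is a harmonic polynomial is subnormal if and only if it is normal or analytic. This settles the Bergman space version of Halmos's Problem 5 for all harmonic polynomials and gives the counterpart of the Itô–Wong theorem. In contrast to the Hardy space case, 2-hyponormality does not suffice for this conclusion. The proof recovers a spectral measure of the normal extension from the analytic continuation of its double Cauchy transform. A monodromy invariant order function then shows that this measure cannot exist.

**Contents.** 1. Introduction · 2. Prerequisites · 3. Analytic continuation of the resolvent · 4. A monodromy invariant order function · 5. Recovering the representing measure · 6. Proof of the main theorem and an example

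## 1. Introduction

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary. The *Bergman space* $A^2$ consists of the holomorphic functions on $\mathbb D$ that are square integrable with respect to normalized area measure. For $\varphi\in L^\infty(\mathbb D)$, the *Toeplitz operator* $T_\varphi$ is the compression to $A^2$ of multiplication by $\varphi$. It is called *analytic* if $\varphi$ is holomorphic. A *harmonic polynomial* is a function $f+\bar g$ with $f,g\in\mathbb C[z]$. An operator $T$ is *subnormal* if it has a normal extension, *hyponormal* if $[T^*,T]\ge0$, and *2-hyponormal* if the matrix $([T^{*j},T^i])_{i,j=1}^2$ is positive.

Problem 5 of Halmos [12] asks whether a subnormal Toeplitz operator on the Hardy space must be normal or analytic. Itô and Wong [14] answered it affirmatively for trigonometric polynomials, and Abrahamse [1] for symbols of bounded type. Cowen and Long [6] showed that the answer is negative in general. Curto and Lee [9] proved that for trigonometric polynomials 2-hyponormality already implies subnormality.

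On the Bergman space the question concerns harmonic symbols, since $T_{\bar z^sz^{s+k}}$ is subnormal for all $s,k\ge0$ (see [4]). Axler and Čučković [3] proved that for bounded harmonic $\varphi$, the operator $T_\varphi$ is normal exactly when $\varphi(\mathbb D)$ lies in a line. Necessary conditions for hyponormality were found by Sadraoui [17], Ahern and Čučković [2], and Čučković and Curto [7]. The last paper also proposes carrying the joint hyponormality results of [9] over to the Bergman space. Recently, Kong, Li, Sun and Zheng [15] solved the analogous problem for *dual* Toeplitz operators with harmonic polynomial symbols. For Toeplitz operators on $A^2$, as far as we know, the question has been open even for $z+c\bar z$ with small $c\neq0$.

Our main result answers it for every harmonic polynomial.

**Theorem 1.1.** *Let $\varphi=f+\bar g$ be a harmonic polynomial. Then the following conditions are equivalent:*

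1. *$T_\varphi$ is subnormal,*
2. *$T_\varphi$ is normal or analytic,*
3. *$\varphi(\mathbb D)$ lies in a line or $g$ is constant.*

Example 6.1 shows that $T_{z+c\bar z}$ is 2-hyponormal for small $c$. Thus the theorem of Curto and Lee fails on $A^2$, and Theorem 1.1 cannot be deduced from a second order positivity test.

The proof occupies Sections 3–6. In Section 3 we continue the inner products of resolvent vectors analytically to the complement of an algebraic curve in $\mathbb C^2$. In Section 5 we deduce that, if $T_\varphi$ is subnormal, a scalar spectral measure of its normal extension has a piecewise analytic density. The jumps of this density across $\varphi(\mathbb T)$ are multiples of certain Pochhammer integrals. In Section 6 the order function constructed in Section 4 forces all the jumps to vanish, which leads to a contradiction. We make no claim about bounded harmonic symbols other than polynomials.

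Several ingredients are known. First order differential equations were used to find eigenvectors of Bergman Toeplitz operators in [10] and [8]. Analytic continuation of double Cauchy transforms is familiar from the theory of the exponential transform [11]. Dragging and pinching contours is classical Picard–Lefschetz theory [16]. The last step is modelled on Nakayama's lemma.

## 2. Prerequisites

For a function $y$, we set $y^*(z)=\overline{y(1/\bar z)}$. A prime always denotes the derivative in $z$. Given a harmonic polynomial $\varphi=f+\bar g$ with $g(0)=0$, we write $T=T_\varphi$ and
$$\Phi=f+g^*.$$
Thus $\Phi$ is a Laurent polynomial, and $\Phi=\varphi$, $\Phi^*=\bar\varphi$ on $\mathbb T$. Recall that $\|z^k\|^2=1/(k+1)$ and
$$T_{\bar z^j}z^k=\frac{k-j+1}{k+1}\,z^{k-j}\quad(k\ge j),\qquad T_{\bar z^j}z^k=0\quad(k<j).\tag{2.1}$$

We begin with a reduction.

**Lemma 2.1.** *Suppose that some harmonic polynomial has a subnormal Toeplitz operator which is neither normal nor analytic. Then there is a harmonic polynomial $\varphi=f+\bar g$ such that $T_\varphi$ is subnormal and*
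$$d:=\deg f\ge1,\qquad m:=\deg g\ge1,\qquad \mathbb C(\Phi,\Phi^*)=\mathbb C(z).\tag{2.2}$$

*Proof.* Start with the given symbol, so that $m\geq1$. We have $[T^*,T]=[T_f^*,T_f]-[T_g^*,T_g]$. Summing the diagonal entries of this nonzero positive operator by means of (2.1) gives
$$0<\operatorname{tr}[T^*,T]=\sum_j j\,(|f_j|^2-|g_j|^2)=\frac1{2\pi i}\int_{\mathbb T}\Phi^*\,d\Phi.\tag{2.3}$$
Hence $d\ge1$.

By Lüroth's theorem, $\mathbb C(\Phi,\Phi^*)=\mathbb C(\rho)$ for a rational function $\rho$, which we may compose with any Möbius map. The poles of $\Phi$ and of $\Phi^*$ are exactly $0$ and $\infty$. If $\rho(0)=\rho(\infty)$, we may take this value to be $\infty$. Then $\Phi$ and $\Phi^*$ are polynomials in $\rho$, so $\Phi^*d\Phi$ is exact, contrary to (2.3).

We may therefore assume that $\rho(0)=0$ and $\rho(\infty)=\infty$. Then $\rho$ has no other zeros or poles, so we may take $\rho=z^k$. Consequently $\varphi(z)=\varphi_1(z^k)$, where $\varphi_1$ satisfies (2.2). By (2.1), the isometry $u\mapsto\sqrt k\,z^{k-1}u(z^k)$ of $A^2$ intertwines $T_{\varphi_1}$ with $T_\varphi$. Hence $T_{\varphi_1}$ is subnormal. ∎

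*From now until the end of the proof of Theorem 1.1 we assume (2.2).*

For $(w,\tilde w)\in\mathbb C^2$, the solutions of $\Phi(z)=w$ will be called *roots*, and those of $\Phi^*(z)=\tilde w$ *coroots*. If $\tilde w=\bar w$, the coroots are the reflections of the roots in $\mathbb T$. Let $Z$ be the finite set of critical values of $\Phi$ on $\mathbb C\setminus\{0\}$, and let $\bar Z$ be its complex conjugate. Set
$$X=(\mathbb C\setminus Z)\times(\mathbb C\setminus\bar Z),\qquad \Sigma_0=\{(\Phi(z),\Phi^*(z)):z\ne0\},\qquad \Sigma=\Sigma_0\cup(\mathbb C^2\setminus X).$$
Over $X$ there are $n=d+m$ simple roots $\xi_i(w)$ and $n$ simple coroots $\eta_j(\tilde w)$. Over $\mathbb C^2\setminus\Sigma$ these $2n$ points are distinct.

By (2.2), $\Sigma_0$ is an irreducible algebraic curve which is not a line, and all but finitely many of its points come from a single $z$. If $(p,\bar p)\in\Sigma_0$ comes from $z$, it also comes from $1/\bar z$. Put $\mathcal C=\varphi(\mathbb T)$. It follows that there is a finite set $S\supseteq Z$ with the following property.

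> For $p\notin S$, we have $(p,\bar p)\in\Sigma$ if and only if $p\in\mathcal C$. In that case exactly one point $\zeta$ is both a root and a coroot, and $\zeta\in\mathbb T$.

When finitely many points of the plane move without collisions, they can be followed by a compactly supported isotopy. We *drag* contours by such isotopies. A meromorphic function of $(w,\tilde w)$ is called *tame* if its poles lie on lines $w=\mathrm{const}$ and $\tilde w=\mathrm{const}$.

We also need the existence and uniqueness of Rees valuations [13, §§10.1–10.2], in the following form.

**Theorem 2.2.** *Let $\mathcal I$ be a nonzero proper ideal of a Noetherian domain $\mathcal R$. Then there is a nonempty finite set of $\mathbb Z$-valued valuations of the fraction field of $\mathcal R$ which are nonnegative on $\mathcal R$, positive on $\mathcal I$, and permuted by every automorphism of $\mathcal R$ preserving $\mathcal I$.*

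## 3. Analytic continuation of the resolvent

Subnormality is not used in this section or the next. By (2.1), $T$ has a band matrix, so it acts on formal power series. Moreover, if $v(0)=0$, then
$$(T-w)v'=(\Phi-w)v'+(g^*)'v-\pi_v',\tag{3.1}$$
where $\pi_v$ is the principal part of $g^*v$ at $0$.

The coefficient of $z^k$ in $(T-w)u$ is $\bar g_m\frac{k+1}{k+m+1}u_{k+m}$ plus a combination of $u_{k-d},\dots,u_{k+m-1}$ with coefficients bounded in $k$. Hence, for a polynomial $x$, the equation $(T-w)u=x$ has exactly one formal solution with prescribed $u_0,\dots,u_{m-1}$. This solution converges near $z=0$, locally uniformly in $w\in\mathbb C$.

We single out $m+d$ *basic functions* $v(z,w)$, all vanishing at $z=0$:

- $v_1,\dots,v_m$, whose derivatives solve $(T-w)u=0$ with the $m$ unit vectors as initial data;
- $v^{(0)},\dots,v^{(d-1)}$, whose derivatives solve $(T-w)u=z^k$, $0\le k<d$, with zero initial data.

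By (3.1), each of them satisfies
$$(\Phi-w)v'+(g^*)'v=r_v(z),\tag{3.2}$$
where $r_v$ is a Laurent polynomial independent of $w$. For $w\notin Z$, the homogeneous equation has the solution
$$h(z,w)=z^m\prod_{i=1}^n\Big(1-\frac z{\xi_i}\Big)^{a(\xi_i)},\qquad a:=-\frac{(g^*)'}{\Phi'}.$$
The rational function $a$ satisfies
$$a(0)=-1,\qquad a(\infty)=0.\tag{3.3}$$
In particular, the germs
$$t_i(w)=e^{2\pi i\,a(\xi_i)},\qquad \tilde t_j(\tilde w)=e^{2\pi i\,a^*(\eta_j)}$$
are nonconstant. By a *monomial* we mean a product of their integer powers.

Let $\gamma$ be a loop in the $z$-plane, based near $0$ and avoiding $0$ and the roots. Continuation along $\gamma$ changes $h$ into $\chi(\gamma)h$, where $\chi(\gamma)$ is a monomial in the $t_i$. It changes a basic function $v$ into $v+c_v(\gamma)h$, where $c_v(\gamma)$ is a holomorphic germ in $w$. Since
$$c_v(\gamma\delta)=c_v(\delta)+\chi(\delta)c_v(\gamma),$$
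the germs $c_v(\gamma)$ span a finitely generated module over $\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. Near $z=0$, both $v$ and $h$ are single-valued in $w$. Therefore continuing $c_v(\gamma)$ along a path in $\mathbb C\setminus Z$ amounts to dragging $\gamma$.

We use three fields of germs:

- $\mathcal F$, generated over $\mathbb C$ by all $t_i$ and $c_v(\gamma)$;
- $\tilde{\mathcal F}$, consisting of the germs $\tilde w\mapsto\overline{b(\overline{\tilde w})}$ with $b\in\mathcal F$;
- $\mathcal K$, generated by $\mathcal F$ and $\tilde{\mathcal F}$.

These fields are defined at every point of $X$, and they are preserved by continuation along paths in $X$. An $\mathcal F$-linear combination of basic functions, continued along a path in the $z$-plane, will be called *admissible*.

**Lemma 3.1.** *Near a root $\xi_i$, every admissible function has the form $y=y_0+\lambda(w)h$, where $\lambda\in\mathcal F$ and, for $w$ outside a discrete set, $y_0$ is holomorphic at $z=\xi_i$.*

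*Proof.* A turn around $\xi_i$ adds $c\,h$ to $y$, where $c\in\mathcal F$. Put $\lambda=c/(t_i-1)$. Then $y_0=y-\lambda h$ is a single-valued solution of an equation of the form (3.2). If $a(\xi_i)\notin\mathbb Z$, this equation has a power series solution at $\xi_i$, and no nonzero multiple of $h$ is single-valued there. Hence $y_0$ is that power series. ∎

**Lemma 3.2.** *Let $0\le k<d$. For $w$ in a suitable small disc in $\{|w|>\|T\|\}$, we have $(T-w)^{-1}z^k=y_k'$, where $y_k$ is admissible and holomorphic near $\overline{\mathbb D}$.*

*Proof.* Choose the disc far from the origin, disjoint from $S$, and such that no $a(\xi_i)$ is an integer on it. Then $m$ roots lie in $\mathbb D$ and none on $\mathbb T$. Join these roots to $0$ by arcs in $\mathbb D$ meeting only at $0$.

The formal solutions of $(T-w)u=z^k$ are the derivatives of $y=v^{(k)}+\sum_jb_jv_j$. Continue $y$ along the $m$ arcs and apply Lemma 3.1. If the resulting $m$ coefficients $\lambda$ vanish, then $y$ is holomorphic near $\overline{\mathbb D}$. Otherwise $y'\notin A^2$. Their vanishing is a system of $m$ linear equations for $b_1,\dots,b_m$ with coefficients in $\mathcal F$. It has exactly one solution because $T-w$ is invertible. By Cramer's rule, $b_j\in\mathcal F$. ∎

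Write $y^\sharp(z,\tilde w)=\overline{y(1/\bar z,\overline{\tilde w})}$. For $|w|,|\tilde w|>\|T\|$, define
$$\Gamma(w,\tilde w)=\sum_{k=0}^{d-1}\big\langle (T-w)^{-1}z^k,\,(T-\overline{\tilde w})^{-1}z^k\big\rangle .$$
If $w$ and $\overline{\tilde w}$ lie in the disc of Lemma 3.2, comparison of Taylor coefficients gives
$$\Gamma(w,\tilde w)=\sum_{k=0}^{d-1}\frac1{2\pi i}\int_{\mathbb T}y_k'(z,w)\,y_k^\sharp(z,\tilde w)\,dz .$$
We drag $\mathbb T$ so that it avoids $0$, the roots and the coroots. This shows that *$\Gamma$ continues along every path in $\mathbb C^2\setminus\Sigma$, and all its branches are tame*. Each branch is a sum of contour integrals of $y'y^\sharp dz$, in which both factors come from admissible functions. Let $\mathcal M$ denote the complex linear span of the branches of $\Gamma$.

We next study these branches near $(p,\bar p)$, where $p=\Phi(\zeta)\in\mathcal C\setminus S$ and $\zeta\in\mathbb T$. Surround the distinct roots and coroots at $(p,\bar p)$ by disjoint closed discs not containing $0$, and let $U$ be the disc centred at $\zeta$. Take a bidisc $\mathcal B\subset X$ about $(p,\bar p)$ so small that over $\mathcal B$ all roots and coroots stay within a quarter of the radius from their centres.

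Let $\xi$ and $\eta$ be the root and the coroot in $U$, and set
$$q=\eta-\xi,\qquad\alpha=a(\xi),\qquad\beta=a^*(\eta),\qquad t=e^{2\pi i\alpha},\qquad\tilde t=e^{2\pi i\beta}.$$
Then $\Sigma\cap\mathcal B$ is the smooth curve $Q=\{q=0\}$. For a germ $G$, let $\operatorname{Var}G$ be its increment after one positive turn around $Q$.

Fix a branch of $\omega=h'h^\sharp\,dz$ at a point of $\partial U$. Choose simple positive loops $\ell,\tilde\ell$ in $U$, based at this point and encircling $\xi,\eta$ respectively, with $\ell\tilde\ell\simeq\partial U$. Put
$$\Pi=\int_{\ell\tilde\ell\ell^{-1}\tilde\ell^{-1}}\omega .$$
This is the Pochhammer integral around the segment $[\xi,\eta]$. Other choices multiply it by a monomial, up to sign.

**Lemma 3.3.** *The following assertions hold.*

1. *$\Pi\not\equiv0$ and $\operatorname{Var}\Pi=(t\tilde t-1)\Pi$.*
2. *If $G\in\mathcal M$, then $\operatorname{Var}G=\kappa\Pi$ with $\kappa\in\mathcal K$. If $\kappa=0$, then $G$ extends to a tame function on $\mathcal B$.*
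3. *Let $\Pi_1$ be the Pochhammer integral of any point of $\mathcal C\setminus S$, continued to $\mathcal B$ along a path in $\mathbb C^2\setminus\Sigma$. Suppose that its root and coroot have become $\xi_i\ne\xi$ and $\eta_j\ne\eta$. Then $\operatorname{Var}\Pi_1=(1-t_i)\,\theta\,\Pi$, where $\theta$ is an integer combination of monomials.*

*Proof.* (1) On $U$ we have $\omega=(z-\xi)^{\alpha-1}(\eta-z)^\beta\psi(z)\,dz$, where $\psi=\sum_k\psi_k(z-\xi)^k$ is holomorphic and $\psi_0\not\equiv0$. By Pochhammer's formula for the beta function $\mathrm B$, up to sign and a monomial,
$$\Pi=(1-t)(1-\tilde t)\,q^{\alpha+\beta}\sum_{k\ge0}\psi_k\,q^k\,\mathrm B(\alpha+k,\beta+1).$$
This gives the formula for $\operatorname{Var}\Pi$.

By (3.3), $a+a^*$ is either nonconstant or identically $-1$. So near a generic point of $Q$, the sum is a nonzero multiple of
$$(\alpha+\beta+1)+\alpha\frac{\psi_1}{\psi_0}\,q+O(q^2).\tag{3.4}$$
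If $a+a^*$ is nonconstant, then (3.4) does not vanish identically on $Q$.

Suppose now that $a+a^*=-1$. Then $\alpha+\beta+1=-a'(\xi)q+O(q^2)$. Put $A=\Phi''/\Phi'$ and $\tilde A=(\Phi^*)''/(\Phi^*)'$. The functions
$$k=(z-\xi)\frac{h'}h=a\,\frac{(z-\xi)\Phi'}{\Phi-w},\qquad \tilde k=(z-\eta)\frac{(h^\sharp)'}{h^\sharp}=a^*\frac{(z-\eta)(\Phi^*)'}{\Phi^*-\tilde w}$$
satisfy, at $z=\xi=\eta$,
$$k=a,\qquad k'=a'+\tfrac12aA,\qquad \tilde k'=-a'-\tfrac12(1+a)\tilde A,\qquad \frac{\psi_1}{\psi_0}=\frac{k'}k+k'+\tilde k'.$$
Hence (3.4) equals $\frac12a(1+a)(A-\tilde A)\,q+O(q^2)$, the coefficient being evaluated at $\xi$. If $A\equiv\tilde A$, then $\Phi^*$ is an affine function of $\Phi$, contrary to (2.2). Thus $\Pi\not\equiv0$.

(2) Let $J,\tilde J,L$ be the integrals of $\omega$ over $\ell,\tilde\ell,\partial U$. Then $L$ is holomorphic on $\mathcal B$, and
$$L=J+t\tilde J,\qquad \Pi=(1-\tilde t)J-(1-t)\tilde J.\tag{3.5}$$
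Hence $(1-t\tilde t)J=(1-t)L+t\Pi$, and (1) gives $\operatorname{Var}J=-t\Pi\not\equiv0$.

An arc in $U\setminus\{\xi,\eta\}$ with endpoints on $\partial U$ is homotopic to a product of arcs of $\partial U$ and loops $\ell^{\pm1},\tilde\ell^{\pm1}$. So the integral of any branch of $\omega$ over it has the form
$$(\text{a holomorphic function on }\mathcal B)+\theta J,\tag{3.6}$$
where $\theta$ is an integer combination of monomials.

Now cut the contours defining $G$ along $\partial U$. The arcs outside $U$ contribute tame functions on $\mathcal B$, because $\mathcal B$ is simply connected and no collisions occur outside $U$. On each arc inside $U$, decompose both factors of the integrand by Lemma 3.1. Three of the four resulting terms have at most one singular point in $U$. For them the arc can be pushed onto $\partial U$, so their contributions are tame. The fourth term is a tame element of $\mathcal K$ times (3.6).

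Thus $G=G_0+\kappa_0J$, with $G_0$ tame on $\mathcal B$ and $\kappa_0\in\mathcal K$. This gives (2) with $\kappa=-t\kappa_0$.

(3) By (3.5), $\Pi_1=(1-\tilde t_j)J_1-(1-t_i)\tilde J_1$, where $J_1,\tilde J_1$ are the integrals over the dragged loops. The first loop consists of a path $\gamma$ to the boundary of the disc containing $\xi_i$, that boundary, and $\gamma^{-1}$. So $J_1$ equals $(1-t_i)\int_\gamma\omega$ plus an integral over a circle outside $U$. Likewise, $\tilde J_1$ equals $(1-\tilde t_j)\int_{\tilde\gamma}\omega$ plus such an integral. We may take the base point outside $U$. Then
$$\operatorname{Var}\Pi_1=(1-t_i)(1-\tilde t_j)\operatorname{Var}\Big(\int_\gamma\omega-\int_{\tilde\gamma}\omega\Big).$$
Cutting $\gamma$ and $\tilde\gamma$ along $\partial U$ and applying (3.6) completes the proof. ∎

## 4. A monodromy invariant order function

The factors $1-t_i$ in Lemma 3.3(3) tend to $0$ as $w\to\infty$. We need a way of measuring their smallness that is unaffected by analytic continuation.

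**Lemma 4.1.** *There is a function $\operatorname{ord}\colon\mathcal K\to\mathbb Z\cup\{\infty\}$, invariant under continuation along paths in $X$, such that:*

1. *$\operatorname{ord}\kappa=\infty$ if and only if $\kappa=0$;*
2. *$\operatorname{ord}(\kappa+\lambda)\ge\min\{\operatorname{ord}\kappa,\operatorname{ord}\lambda\}$ and $\operatorname{ord}(\kappa\lambda)\ge\operatorname{ord}\kappa+\operatorname{ord}\lambda$;*
3. *$\operatorname{ord}(1-t_i)\ge1$ for all $i$;*
4. *$\operatorname{ord}$ is unchanged under multiplication by a nonzero constant, by a monomial, or by $t_i\tilde t_j-1$.*

*Proof.* Work at a fixed point of $X$, and put $\mathcal A=\tilde{\mathcal F}[t_1^{\pm1},\dots,t_n^{\pm1}]$. Continue the $t_i$ to a neighbourhood of $w=\infty$. There the roots are meromorphic functions of $s=w^{-1/(dm)}$ that tend to $0$ or $\infty$. By (3.3), each $t_i$ is holomorphic at $s=0$ and equals $1$ there.

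This embeds $\mathcal A$ in $\tilde{\mathcal F}[[s]]$. The order in $s$ is therefore a valuation which is nonnegative on $\mathcal A$ and positive on each $1-t_i$. The field $\mathcal K$ is finitely generated over the fraction field of $\mathcal A$, so this valuation extends to a real-valued valuation $\mathsf v_0$ of $\mathcal K$. (Use the Gauss extension on a transcendence basis, followed by a finite extension.)

Let $\varepsilon=\prod_i(1-t_i)$. The germs $c_v(\gamma)$ span a finitely generated $\mathcal A$-module. Hence there is a positive integer $K$ such that $\mathsf v_0(\varepsilon^Kc_v(\gamma))\ge0$ for all $v$ and $\gamma$.

Let $\mathcal R$ be the $\mathcal A$-algebra generated by all $\varepsilon^Kc_v(\gamma)$. It is a Noetherian domain with fraction field $\mathcal K$. The ideal $\mathcal I=(1-t_1,\dots,1-t_n)$ of $\mathcal R$ is nonzero. It is proper because $\mathsf v_0>0$ on it.

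Continuation along a loop in $X$ preserves $\tilde{\mathcal F}$, permutes the $t_i$, fixes $\varepsilon$, and permutes the $c_v(\gamma)$. So it is an automorphism of $\mathcal R$ preserving $\mathcal I$. Define $\operatorname{ord}$ as the minimum of the valuations given by Theorem 2.2. It is invariant under loops, so it can be transported unambiguously to every point of $X$.

Properties (1)–(3) are immediate. Nonzero constants and monomials are units of $\mathcal R$. Finally,
$$t_i\tilde t_j-1=(\tilde t_j-1)-\tilde t_j(1-t_i)$$
is the sum of a unit and an element of $\mathcal I$, so each of the valuations vanishes on it. This gives (4). ∎

## 5. Recovering the representing measure

Assume now that $T$ is subnormal. Let $\mathsf E$ be the spectral measure of its minimal normal extension, and put
$$\mu=\sum_{k=0}^{d-1}\langle\mathsf E(\cdot)z^k,z^k\rangle .$$
Then
$$\Gamma(w,\tilde w)=\int\frac{d\mu(u)}{(w-u)(\tilde w-\bar u)},\qquad |w|,|\tilde w|>\|T\|.\tag{5.1}$$
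We identify $w\in\mathbb C$ with $(w,\bar w)\in\mathbb C^2$. A meromorphic germ is determined by its restriction to this real plane. Near a point of $\mathcal C\setminus S$, one can pass from one side of $\mathcal C$ to the other within $\mathbb C^2\setminus\Sigma$ by a half-turn around $Q$, in either direction.

**Proposition 5.1.** *After enlarging $S$ by finitely many points, the following assertions hold.*

1. *Near each point outside $\mathcal C\cup S$, the density of the absolutely continuous part of $\mu$ is the restriction of a germ $E\in\mathcal M$.*
2. *Let $p\in\mathcal C\setminus S$. If the germ $E$ from one side of $\mathcal C$ is continued by a half-turn to the other side, then it differs from the germ $E$ belonging to that side by $\kappa\Pi$, where $\kappa\in\mathcal K$.*
3. *If $E=0$ on both sides of $\mathcal C$ near a point of $\mathcal C\setminus S$, then $\mu$ vanishes in a neighbourhood of some point of $\mathcal C$.*

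*Proof.* For $\tau\in\mathbb C$, let $\Sigma_\tau=\{s:(s,\tau-s)\in\Sigma\}$. This is the zero set of a square-free polynomial in $s$ with coefficients in $\mathbb C[\tau]$. Outside a finite set $\Theta$ of values of $\tau$, its zeros are simple and constant in number.

We prove the assertions near a point $p\notin S$ for which $\tau_0:=2\operatorname{Re}p\notin\Theta$. The same argument with the lines $w-\tilde w=i\tau$ applies unless $\operatorname{Im}p$ lies in another finite set. We add to $S$ the finitely many points at which both arguments fail.

**Step 1. Continuation in $\tau$.** Fix $R>\|T\|$ with $Z\subset\{|s|<R\}$. For large $|\tau|$, the circle $|s|=R$ misses $\Sigma_\tau$.

Join a large point of the upper half-plane to $\tau_0$ by a path which avoids $\Theta$ and stays in that half-plane until its endpoint. Do the same in the lower half-plane. Drag the circle along these two paths so that it avoids $\Sigma_\tau$. We obtain contours $\gamma_+$ and $\gamma_-$, which we may take to be polygonal and to miss $p$.

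Continue $\Gamma(s,\tau-s)$ along with the contours. By compactness, only finitely many polar lines are met. Choose a nonzero polynomial $F(w,\tilde w)=F_1(w)F_2(\tilde w)$ which cancels these poles.

For large $|w|$ and for $\tau$ near $\tau_0$ with $\pm\operatorname{Im}\tau>0$, we have
$$\frac1{2\pi i}\int_{\gamma_\pm}\frac{(F\Gamma)(s,\tau-s)}{w-s}\,ds=\int\frac{F(u,\tau-u)\,d\mu(u)}{(w-u)(\tau-u-\bar u)}.\tag{5.2}$$
Indeed, for large $|\tau|$ and the original circle, this follows from (5.1) by the residue theorem, and both sides continue holomorphically along the two paths. The left side of (5.2) is holomorphic in a full neighbourhood of $\tau_0$.

**Step 2. Slicing the measure.** Put $d\nu=F(u,\bar u)\,d\mu$. Replacing $F(u,\tau-u)$ by $F(u,\bar u)$ changes the right side of (5.2) by a polynomial in $\tau$. We can therefore apply Stieltjes inversion. On an interval about $\tau_0$, the image of $(w-u)^{-1}d\nu(u)$ under $u\mapsto u+\bar u$ is absolutely continuous, with density
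$$D(w,\tau)=\frac1{4\pi^2}\Big(\int_{\gamma_+}-\int_{\gamma_-}\Big)\frac{(F\Gamma)(s,\tau-s)}{w-s}\,ds .\tag{5.3}$$

Over this interval, disintegrate $\nu$ into complex measures $\nu_\tau$ on the lines $2\operatorname{Re}u=\tau$. Expand in powers of $1/w$. Almost everywhere with respect to the singular part of the image of $|\nu|$, all moments of $\nu_\tau$ vanish. A compactly supported complex measure on a line is determined by its moments (see, e.g., [5, Lemma 4.1]), so these $\nu_\tau$ are zero.

Hence $\nu=\int\nu_\tau\,d\tau$ over the interval. Moreover, for almost every $\tau$ and all large $|w|$,
$$\hat\nu_\tau(w):=\int\frac{d\nu_\tau(u)}{w-u}=D(w,\tau).$$

**Step 3. Continuation in $w$.** The function $\hat\nu_\tau$ is holomorphic in each of the half-planes $2\operatorname{Re}w>\tau$ and $2\operatorname{Re}w<\tau$. Approach $p$ from infinity through each of the two half-planes corresponding to $\tau_0$. Choose paths that avoid $\Sigma_{\tau_0}$, except possibly at $p$, and cross $\gamma_\pm$ transversally finitely many times.

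At each crossing, the continuation of the Cauchy integral (5.3) acquires a constant multiple of a branch of $(F\Gamma)(w,\tau-w)$. Let $H(w,\tau)$ be the integral (5.3) itself, evaluated near $(p,\tau_0)$, where it is holomorphic. For almost every real $\tau$ near $\tau_0$ and for $w$ near $p$, we obtain
$$\hat\nu_\tau(w)=H(w,\tau)+\begin{cases}(FG_1)(w,\tau-w),&2\operatorname{Re}w>\tau,\\ (FG_2)(w,\tau-w),&2\operatorname{Re}w<\tau,\end{cases}\tag{5.4}$$
with $G_1,G_2\in\mathcal M$.

Both regions in (5.4) miss $\Sigma$. Indeed, $\Sigma_\tau$ has at most one point near $p$, and for real $\tau$ it is invariant under $s\mapsto\tau-\bar s$. So that point lies on the line $2\operatorname{Re}s=\tau$.

Apply Stieltjes inversion to (5.4) and divide by $F$. Near $p$, outside $\mathcal C$ and finitely many points, $\mu$ has the density $E=c\,(G_1-G_2)$, where $c\ne0$ is an absolute constant. This proves (1).

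Let $p\in\mathcal C$. Then $G_1$ and $G_2$ pass from one side of $\mathcal C$ to the other by opposite half-turns. After continuation of $E$ by either half-turn, one of its two terms is the correct one for the other side. The second term differs from the correct one by a full turn around $Q$. So (2) follows from Lemma 3.3(2).

If $E=0$ on both sides, then $G_1$ and $G_2$ join to form a single-valued function. By Lemma 3.3(2), this function is tame near $(p,\bar p)$. Choose $p_1\in\mathcal C$ near $p$, off its polar lines and off the zeros of $F$. By (5.4), $\hat\nu_\tau$ extends holomorphically across its line near $p_1$. Hence $\nu$ vanishes near $p_1$, and so does $\mu$. This proves (3). ∎

## 6. Proof of the main theorem and an example

*Proof of Theorem 1.1.* Conditions (2) and (3) are equivalent by the theorem of Axler and Čučković quoted in the introduction, and (2) clearly implies (1). By Lemma 2.1, it remains to derive a contradiction from (2.2) and the subnormality of $T$.

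Call the germs $\kappa$ of Proposition 5.1(2) the *jump coefficients*. The set $\mathcal C\setminus S$ has finitely many components. Along each component, the jump coefficients for a given direction of crossing and a given half-turn are continuations of one another, up to signs and monomials. By Lemma 4.1, $\operatorname{ord}$ therefore takes only finitely many values on jump coefficients.

Suppose that some jump coefficient is nonzero. Choose one, say $\kappa_0$, of least order $\delta<\infty$. Let it belong to the point $\Phi(\zeta)\in\mathcal C\setminus S$, where $\zeta\in\mathbb T$.

Choose a path $z(\cdot)$ in $\mathbb C\setminus\{0\}$ joining a point near $\infty$ and a point near $0$, such that:

- it meets $\mathbb T$ exactly once, at $\zeta$;
- it avoids $\Phi^{-1}(S)$;
- it meets $\Phi^{-1}(\mathcal C)$ transversally at finitely many points.

Both $0$ and $\infty$ are poles of $\Phi$. Hence the path $w=\Phi(z(\cdot))$ begins and ends in $\{|w|>\|T\|\}$, where $E=0$.

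Replace each of its crossings of $\mathcal C$ by a half-turn. Choose the orientation of the path and the half-turn at $\zeta$ so that the coefficient there is $\kappa_0$. Denote the jump at $\zeta$ by $\kappa_0\Pi$, and the remaining jumps by $\kappa_1\Pi_1,\dots,\kappa_r\Pi_r$. Continue all of them along the path to the crossing at $\zeta$. Since $E=0$ at both ends,
$$\kappa_0\Pi+\sum_{l=1}^r\kappa_l\Pi_l=0.\tag{6.1}$$

At the $l$-th crossing, the root belonging to $\Pi_l$ lies on $\mathbb T$, whereas $z(\cdot)$ does not. The path lies in $X$, so these two roots are distinct along all of it. The same holds for the corresponding coroots. Thus Lemma 3.3(3) applies to each $\Pi_l$. Taking the variation of (6.1) and dividing by $\Pi\not\equiv0$, we get
$$(t\tilde t-1)\,\kappa_0=-\sum_{l=1}^r(1-t_{i(l)})\,\theta_l\,\kappa_l ,$$
where the $\theta_l$ are integer combinations of monomials. By Lemma 4.1, the left side has order $\delta$, while the right side has order at least $\delta+1$. This is impossible.

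Hence all jump coefficients vanish. Since $E=0$ near infinity, it follows that $E=0$ everywhere outside $\mathcal C\cup S$. By Proposition 5.1(3), $\mu(V)=0$ for some disc $V$ centred at a point $p=\varphi(\zeta_1)$ with $\zeta_1\in\mathbb T$. Thus $\mathsf E(V)z^k=0$ for $0\le k<d$.

The operator $T$ raises the degree of a nonzero polynomial by exactly $d$. So the vectors $T^jz^k$, with $j\ge0$ and $0\le k<d$, span all polynomials. Therefore $\mathsf E(V)$ vanishes on $A^2$, and $T-p$ is bounded below. However, the normalized reproducing kernels $k_\lambda$ of $A^2$ satisfy
$$\|(T-p)k_\lambda\|\le\|(\varphi-p)k_\lambda\|_{L^2(\mathbb D)}\longrightarrow0\qquad(\lambda\to\zeta_1).$$
This contradiction completes the proof. ∎

We close by showing that subnormality cannot be weakened to 2-hyponormality in Theorem 1.1.

**Example 6.1.** *For all sufficiently small $c\ne0$, the operator $T=T_{z+c\bar z}$ is 2-hyponormal but not subnormal.*

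By Theorem 1.1, $T$ is not subnormal if $0<|c|<1$. In the orthonormal basis $e_k=\sqrt{k+1}\,z^k$, the self-commutator $\Delta=[T^*,T]$ is diagonal, with entries
$$\frac{1-|c|^2}{(k+1)(k+2)}.$$
We have $\Delta^{1/2}T=Y\Delta^{1/2}$, where $Y=W_1+cW_2^*$ and
$$W_1e_k=\frac{k+1}{\sqrt{(k+2)(k+3)}}\,e_{k+1},\qquad W_2e_k=\sqrt{\frac{k+3}{k+2}}\,e_{k+1}.$$
Multiplying out gives
$$\begin{bmatrix}I&0\\-T&I\end{bmatrix}\begin{bmatrix}[T^*,T]&[T^{*2},T]\\ [T^*,T^2]&[T^{*2},T^2]\end{bmatrix}\begin{bmatrix}I&-T^*\\0&I\end{bmatrix}=\begin{bmatrix}\Delta&T^*\Delta\\\Delta T&T^*\Delta T+\Delta^2\end{bmatrix}=\Delta^{1/2}\begin{bmatrix}I&Y^*\\Y&Y^*Y+\Delta\end{bmatrix}\Delta^{1/2}.$$
It therefore suffices to show that $\Delta+[Y^*,Y]\ge0$. Now
$$[Y^*,Y]=[W_1^*,W_1]-|c|^2[W_2^*,W_2]+2\operatorname{Re}\big(\bar c\,[W_2,W_1]\big).$$
The first term is positive because the weights of $W_1$ increase. The operators $[W_2^*,W_2]$ and $[W_2,W_1]$ have band matrices whose entries in the $k$-th column are $O(k^{-2})$. Hence, for $|c|\le\frac12$, the sum of the last two terms is at least $-M|c|\Delta$, where $M$ is an absolute constant. Thus $T$ is 2-hyponormal whenever $|c|\le\min\{\frac12,\frac1M\}$. ◊
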